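\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\rhs}{\mathsf{rhs}}
\newcommand{\lvl}{\mathsf{lvl}}
\newcommand{\rle}{\mathsf{rle}}
\newcommand{\LCE}{\mathsf{LCE}}

\title{Internal Pattern Matching Queries in Recompressed Texts\\ by Counting Phrases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Internal Pattern Matching (IPM) query specifies fragments $X$ and $Y$ of a text, with $|Y|<2|X|$, and asks where $X$ occurs in $Y$.
Duyster and Kociumaka [SPIRE'24] answer such queries in $\Oh(r)$ time on any grammar produced by $r$ rounds of restricted recompression, without preprocessing.
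This gives logarithmic query time in compressed and dynamic texts.

We give a short proof of their theorem through a simpler algorithm.
The original algorithm computes a part of $X$ that is parsed identically in all occurrences of $X$.
We show that this computation is unnecessary.
It suffices to descend the parse tree to the first level $\ell$ at which $X$ overlaps more than $12\ell$ phrases and to discard $2\ell$ phrases at each end.
A single counting lemma justifies this rule and also yields the longest common extension queries needed to verify candidates.
\end{abstract}

\section{Introduction}
Let $X=T[x\dd x')$ and $Y=T[y\dd y')$ be fragments of a length-$n$ text $T$, with $|Y|<2|X|$.
An \emph{Internal Pattern Matching} (IPM) query asks for the occurrences of $X$ that lie inside $Y$.
Their starting positions form an arithmetic progression, so the answer has constant size.
These queries are due to Kociumaka, Radoszewski, Rytter, and Wale\'n~\cite{KRRW}, who support them in constant time and linear space.

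IPM queries and Longest Common Extension (LCE) queries are among the primitives of the PILLAR model~\cite{CKW20}, so their cost on compressed and dynamic texts governs that of many approximate pattern matching algorithms.
Early solutions based on the recompression technique of Je\.z~\cite{J15} spent $\Oh(\log^3 n)$ time~\cite{KK20} or $\Oh(\log^2 n\log\log n)$ time~\cite{CKW20} per IPM query in a compressed text.
Duyster and Kociumaka~\cite{DK25} reduced this to $\Oh(\log n)$.

\paragraph*{Our result}
We reprove their main theorem under the same assumptions: each non-terminal stores its production, the length of its expansion, and its level, and nothing else is precomputed.
The algorithm is deterministic, and the bound holds in the worst case.

\begin{theorem}[Duyster and Kociumaka~\cite{DK25}]\label{thm:main}
Given an $r$-round (restricted) recompression run-length straight-line program representing a text $T$, every IPM query on $T$ can be answered in $\Oh(r)$ time.
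\end{theorem}

\paragraph*{Comparison with the original proof}
The proof in~\cite{DK25} is the only earlier one that we know of, and we keep its outer plan.
One chooses a level of the parse, matches a \emph{proxy pattern} against a \emph{proxy text} at that level in run-length encoded form, and verifies the candidates with LCE queries.

Most of the work in~\cite{DK25} goes into obtaining the two proxies.
The proxy pattern is defined through the \emph{popped sequence} of $X$, a context-independent decomposition introduced by I~\cite{I17}.
This sequence is computed bottom-up, by a case analysis of the first and last block in each round.
That computation in turn needs a second, uncompressed parse tree, persistent node pointers, and an amortized bound on walks that mix upward and sideways moves.
The popped sequence is then expanded back down, once to find the level and once to build the pattern.
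The proxy text is delimited by three simultaneous constraints and has an inductive argument of its own.

Our observation is that the context of $X$ affects at most $2k$ of the phrases that $X$ overlaps after round $k$, and that \emph{the algorithm need not know which ones}.
The plan requires a proxy pattern of length $\Omega(k)$ anyway, so we can afford to lose $\Oh(k)$ phrases.
Hence, we choose the level by counting the phrases that overlap $X$, and we obtain both proxies as plain windows of the parse at that level.
Popped sequences and all the machinery for computing them disappear.
Every traversal starts at the root of the ordinary parse tree, and local consistency appears only in the analysis, as Lemma~\ref{lem:safe}.
The same lemma bounds the cost of LCE queries.
We use two external results: the Knuth--Morris--Pratt algorithm~\cite{KMP77} and the classical Fact~\ref{fct:ap}, which already underlies the definition of IPM queries.

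\paragraph*{Compressed and dynamic texts}
The applications in~\cite{DK25} use Theorem~\ref{thm:main} as a black box and remain unchanged.
On the grammar of~\cite{KNP23}, queries take $\Oh(\log n)$ time in $\Oh\big(\delta\log\frac{n\log\sigma}{\delta\log n}\big)$ space, where $\sigma$ is the alphabet size and $\delta$ is the substring complexity.
On the dynamic strings of~\cite{GKKLS18}, they take time logarithmic in the total length of the strings, with high probability.

\section{Preliminaries}

\paragraph*{Basic definitions}
Strings are indexed from $0$.
A \emph{fragment} $S[i\dd j)$ is the substring $S[i]\cdots S[j-1]$ together with its location in $S$, and two fragments \emph{overlap} if they share a position.
A \emph{run} is a maximal fragment of equal symbols, and $\rle(S)$ lists the runs of $S$ as pairs (symbol, length).
For $i,j\in[0\dd n]$, we write $\LCE(i,j)$ for the length of the longest common prefix of $T[i\dd n)$ and $T[j\dd n)$.
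A \emph{backward} LCE query asks for the length of the longest common suffix of $T[0\dd i)$ and $T[0\dd j)$.
Arithmetic on positions and equality tests on symbols take constant time.

\begin{fact}[see, e.g., \cite{KRRW}]\label{fct:ap}
If strings $P$ and $V$ satisfy $|V|<2|P|$, then the starting positions of the occurrences of $P$ in $V$ form a (possibly empty) arithmetic progression.
\end{fact}

We give a one-element progression difference $1$, so the difference in Fact~\ref{fct:ap} is at most $|P|$.

\paragraph*{Restricted recompression}
Restricted recompression~\cite{KRRW,KNP23} starts from $T_0=T$ and, in round $k\ge 1$, turns $T_{k-1}$ into $T_k$.
The round \emph{joins} a symbol $B$ with the next symbol $C$ exactly when
\begin{itemize}
\item $k$ is odd and $B=C\in\mathcal{B}_k$, or
\item $k$ is even, $B\in\mathcal{L}_k$, and $C\in\mathcal{R}_k$.
\end{itemize}
Here, $\mathcal{B}_k$, $\mathcal{L}_k$, and $\mathcal{R}_k$ are arbitrary sets of symbols with $\mathcal{L}_k\cap\mathcal{R}_k=\emptyset$; ordinary recompression is a special case.
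The joins partition $T_{k-1}$ into \emph{blocks}, each of which is a single symbol, a pair $BC$, or a power $B^e$.
Every block of length at least two is replaced by a non-terminal $A$ whose right-hand side $\rhs(A)$ is that block, and a non-terminal is determined by its right-hand side.

If $T_r$ is the first string of length one, these productions form an \emph{$r$-round restricted recompression run-length straight-line program}.
The algorithm is given the starting symbol $T_r[0]$.
For each non-terminal $A$, it can read $\rhs(A)$ (with a power stored as $(B,e)$), the length of the string that $A$ expands to, and $\lvl(A)=\min\{k : A\text{ occurs in }T_k\}$.
Terminals have $\lvl(A)=0$.
We assume $n\ge 2$, so that $r\ge 1$.

\paragraph*{Parse tree}
The \emph{parse tree} has a leaf for each position of $T$ and an internal node for each replaced block, whose children are the members of that block.
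Each node carries a symbol, and we identify the node with the fragment of $T$ formed by its leaves.
The algorithm represents a node by its symbol and starting position.
From these, it obtains in constant time any specified child, or the index of the child containing a given position.

The \emph{level} of a node is the round that created it, or $0$ for a leaf.
Levels strictly increase towards the root, so every node has at most $r$ proper ancestors.
The nodes corresponding to the symbols of $T_k$ are the \emph{$k$-phrases}.
They are the maximal nodes of level at most $k$, and they partition $T$.
The next two facts are standard.

\begin{fact}\label{fct:level}
Every node with symbol $A$ has level $\lvl(A)$.
\end{fact}
\begin{proof}
Let $\nu$ be a counterexample of the smallest level $k$.
Its symbol $A$ is a non-terminal, and $j=\lvl(A)$ satisfies $1\le j<k$.
Round $j$ replaced a block equal to $\rhs(A)$, so the first two symbols $B,C$ of $\rhs(A)$ occur in $T_{j-1}$, and round $j$ joins $B$ with $C$.
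By minimality, the first two children of $\nu$ have levels $\lvl(B),\lvl(C)\le j-1$.
They are thus adjacent $(j-1)$-phrases, and round $j$ joins them.
Their parent $\nu$ then has level $j$, a contradiction.
\end{proof}

\begin{fact}\label{fct:list}
Any $t$ consecutive $k$-phrases have $\Oh(t+r)$ ancestors in total.
Moreover, given $k$, $t$, and a position $p$, one can list in $\Oh(t+r)$ time the $k$-phrase containing $T[p]$ and the $t$ nearest $k$-phrases on each side of it (or as many as exist).
\end{fact}
\begin{proof}
The phrases and their ancestors form a tree with $t$ leaves, which has fewer than $t$ branching nodes.
A node with a single child in this tree has another child outside it, so it is an ancestor of the first or the last phrase.
There are at most $2r$ such nodes.

To list the phrases, treat nodes of level at most $k$ as leaves; Fact~\ref{fct:level} lets us recognize them.
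Descend from the root towards $T[p]$, and continue as a depth-first search, once to the right and once to the left.
Only the listed phrases and their ancestors are visited.
\end{proof}

\section{Safe phrases}\label{sec:safe}
In a locally consistent parsing, the context of a fragment influences only a few more phrases with each round.
This principle goes back at least to~\cite{MSU97}, and it underlies context-insensitive nodes~\cite{GKKLS18} and popped sequences~\cite{I17}.
Since we use it only in the analysis, a crude version suffices.

\begin{definition}
Let $X$ be a fragment of $T$.
A $0$-phrase is \emph{safe} for $X$ if it lies in $X$.
For $k\in[1\dd r]$, a $k$-phrase is \emph{safe} for $X$ if some safe $(k-1)$-phrase lies entirely to its left and another lies entirely to its right.
A \emph{node} of level $k$ is safe if it is safe as a $k$-phrase.
\end{definition}

By definition, the safe $k$-phrases are consecutive and lie within $X$.

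\begin{lemma}\label{lem:safe}
Let $X$ be a fragment of $T$, and let $k\in[0\dd r]$.
\begin{enumerate}
\item[(a)] If $X'$ is an occurrence of $X$ in $T$, then the shift from $X$ to $X'$ maps the $k$-phrases safe for $X$ onto those safe for $X'$, preserving their symbols.
\item[(b)] At most $2k$ of the $k$-phrases overlapping $X$ are unsafe.
\item[(c)] At most $4r$ of the nodes contained in $X$ are unsafe.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (a) by induction on $k$; the case $k=0$ is clear.
Consider a safe $k$-phrase.
The $(k-1)$-phrases inside it and the two next to it are all safe, so they reappear after the shift, with the same symbols, as phrases safe for $X'$.
Joins depend only on adjacent symbols, so round $k$ forms the same block there.
The resulting $k$-phrase has the same symbol and has a safe $(k-1)$-phrase on each side.
Exchanging $X$ and $X'$ shows that the map is onto.

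Let $u_k$ count the unsafe $k$-phrases overlapping $X$, and let $v_k$ count those among them that have level exactly $k$ and are contained in $X$.
We have $u_0=v_0=0$.
If an unsafe $k$-phrase contains a safe $(k-1)$-phrase, then it contains the first or the last one, so there are at most two such $k$-phrases.
Every other phrase counted by $u_k$ contains at least one phrase counted by $u_{k-1}$, and at least two if it is also counted by $v_k$.
Therefore,
\[u_k\le u_{k-1}+2\qquad\text{and}\qquad u_k+v_k\le u_{k-1}+4.\]
The first inequality gives (b), and summing the second over $k\in[1\dd r]$ gives (c).
\end{proof}

\subsection{Answering LCE queries}
We use the usual algorithm that walks along two suffixes and skips equal symbols~\cite{NIIBT16,I17,DK25}.
Its running time is bounded by the number of unsafe nodes, up to an additive $\Oh(r)$ and a constant factor.

\begin{proposition}\label{prp:lce}
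Forward and backward LCE queries can be answered in $\Oh(r)$ time.
\end{proposition}
\begin{proof}
By left--right symmetry, it suffices to compute $d=\LCE(i,j)$.
Put the maximal nodes contained in $T[i\dd n)$ on a stack, with the leftmost one on top.
Consecutive siblings with the same symbol share one \emph{entry}, which stores their number.
One descent towards $T[i]$ builds this stack, with $\Oh(r)$ entries, in $\Oh(r)$ time.
Build a second stack for $T[j\dd n)$, and set $h=0$.
While both stacks are non-empty, compare their top nodes.
\begin{itemize}
\item If the symbols are equal, pop from both stacks as many nodes as the smaller of the two top entries holds, and increase $h$ by the length removed from each stack.
\item If the symbols differ and both nodes are leaves, stop.
\item Otherwise, \emph{expand} the node of higher level (either one in case of a tie), that is, replace this one node by its children.
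\end{itemize}
The stacks always partition $T[i+h\dd n)$ and $T[j+h\dd n)$, with $h\le d$, and $h=d$ at termination.
An expansion adds at most two entries, and a popping step deletes at least one.
It thus remains to show that there are $\Oh(r)$ expansions.

Let $U=T[i\dd i+d)$ and $U'=T[j\dd j+d)$.
Safety refers to $U$ on the first stack and to $U'$ on the second.
We claim that no safe node is ever expanded.
Otherwise, consider the first such expansion, say of a node $\nu$ on the first stack.
By Lemma~\ref{lem:safe}(a) and Fact~\ref{fct:level}, some node $\nu'$ that is safe for $U'$ starts at $j+h$ and has the same symbol and level as $\nu$.
The second stack initially held $\nu'$ or an ancestor of $\nu'$.
No position of $\nu'$ has been popped, and $\nu'$ has not been expanded, so the current top of this stack is $\nu'$ or a proper ancestor of $\nu'$.
In the former case, the algorithm pops; in the latter, it expands that ancestor.
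Neither step expands $\nu$, which proves the claim.

A node expanded on the first stack starts in $[i\dd i+d]$.
Hence, it is an unsafe node contained in $U$ or a proper ancestor of the leaf $T[i+d]$.
By Lemma~\ref{lem:safe}(c), there are at most $4r+r$ such nodes, and the same holds for the second stack.
\end{proof}

\section{The query algorithm: Outline}\label{sec:outline}
Fix a query $X=T[x\dd x')$, $Y=T[y\dd y')$.
We may assume $|X|\le|Y|<2|X|$, so that every occurrence of $X$ in $Y$ contains the position $m=y+|X|-1$.
Let $N_k$ be the number of $k$-phrases overlapping $X$.
The algorithm has four steps.
\begin{enumerate}
\item Find $\ell=\max\{k\in[0\dd r] : N_k>12k\}$ (Section~\ref{sec:proxies}).
\item Read the $\ell$-phrases overlapping $X$, and discard the first $2\ell$ and the last $2\ell$ of them to get the proxy pattern $P$.
Read a window of $\ell$-phrases around $T[m]$ to get the proxy text $W$ (Section~\ref{sec:proxies}).
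\item Find the occurrences of $P$ in $W$ that cover one of two specified indices. They form two arithmetic progressions (Section~\ref{sec:match}).
\item Verify each progression with $\Oh(1)$ LCE queries (Section~\ref{sec:verify}).
\end{enumerate}

\section{Reading the proxy pattern and the proxy text}\label{sec:proxies}
Since $N_0=|X|>0$ and $N_r=1$, the level $\ell$ exists, $\ell<r$, and $N_{\ell+1}\le 12r$.
As in~\cite{DK25}, we search for the level with a bucket queue, but we run it directly on the parse tree.

\begin{lemma}\label{lem:level}
The level $\ell$ can be computed in $\Oh(r)$ time.
\end{lemma}
\begin{proof}
For $k=r,r-1,\ldots$, we maintain $N_k$ and the $k$-phrases overlapping $X$, stored in buckets by level.
Initially, only the root is stored.
For each node in bucket $k$, we compute in constant time the range of its children that overlap $X$.
This gives $N_{k-1}$ without generating these children.
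If $N_{k-1}>12(k-1)$, we return $k-1$.
Otherwise, we replace the nodes of bucket $k$ by these children and continue.
Every node ever stored is one of the $N_{\ell+1}\le 12r$ consecutive $(\ell+1)$-phrases overlapping $X$ or an ancestor of one.
By Fact~\ref{fct:list}, there are $\Oh(r)$ such nodes, and each costs constant time.
\end{proof}

For a position $p$ of $T$, take the $(\ell+1)$-phrase containing $T[p]$ and the $14r$ nearest $(\ell+1)$-phrases on each side (or as many as exist).
The \emph{window} $W_p$ is the fragment of $T_\ell$ formed by the $\ell$-phrases inside them.

\begin{lemma}\label{lem:window}
The window $W_p$ includes every $\ell$-phrase that overlaps an occurrence of $X$ containing $T[p]$.
The encoding $\rle(W_p)$, together with the position in $T$ at which each run starts, can be computed in $\Oh(r)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:safe}(a,b), an occurrence of $X$ overlaps at most $N_{\ell+1}$ safe and $2(\ell+1)$ unsafe $(\ell+1)$-phrases, so at most $14r$ in total.
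This proves the first claim.
For the second, list the $(\ell+1)$-phrases using Fact~\ref{fct:list}.
Replace each phrase of level exactly $\ell+1$ by its right-hand side, which has at most two runs, and merge adjacent powers of the same symbol.
\end{proof}

One scan of this encoding, in $\Oh(r)$ time, converts between indices of $W_p$ and positions of $T$, or extracts the encoding of a fragment of $W_p$.
In this way, we extract from $W_x$ the \emph{proxy pattern} $P$, which consists of the $\ell$-phrases overlapping $X$ except for the first $2\ell$ and the last $2\ell$.
Its length is
\[|P|=N_\ell-4\ell>8\ell.\]
The \emph{proxy text} is $W=W_m$, and we let $w$ be the index in $W$ of the phrase containing $T[m]$.

\begin{lemma}\label{lem:probe}
The phrases of $P$ lie within $X$.
For every occurrence $X'$ of $X$ in $Y$, the shift from $X$ to $X'$ maps them onto an occurrence of $P$ in $W$ that covers index $w-4\ell$ or index $w+4\ell$.
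\end{lemma}
\begin{proof}
Among the $\ell$-phrases overlapping $X$, the safe ones are consecutive and at most $2\ell$ are unsafe.
Hence, all phrases of $P$ are safe and lie within $X$.
By Lemmas~\ref{lem:safe}(a) and~\ref{lem:window}, the shift maps them onto an occurrence $W[a\dd b]$ of $P$.
On each side of this occurrence, $X'$ overlaps at most $2\ell$ phrases safe for $X'$ (images of discarded ones) and at most $2\ell$ unsafe phrases.
Since $X'$ overlaps the phrase $W[w]$, the interval $[a\dd b]$ intersects $[w-4\ell\dd w+4\ell]$.
As $[a\dd b]$ has more than $8\ell$ elements, it contains an endpoint of the latter interval.
\end{proof}

\section{Matching the proxies}\label{sec:match}
For $c\in\{w-4\ell,w+4\ell\}$, let $V_c$ be the part of $W$ at indices strictly between $c-|P|$ and $c+|P|$.
Then $|V_c|<2|P|$, and $V_c$ contains every occurrence of $P$ that covers index $c$.
We search $V_c$ by the known method for run-length encoded strings~\cite{ALV92,Chu95}, also used in~\cite{DK25}.

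\begin{lemma}\label{lem:rle}
Given $\rle(P)$ and $\rle(V)$ with $|V|<2|P|$, the progression of occurrences of $P$ in $V$ can be computed in $\Oh(|\rle(P)|+|\rle(V)|)$ time.
\end{lemma}
\begin{proof}
Suppose first that $P$ is a single run.
At most one run of $V$ has length at least $|P|$.
If it exists and has the right symbol, its fragments of length $|P|$ are the occurrences; otherwise, there are none.

Now suppose that $P$ has $q\ge 2$ runs.
An occurrence corresponds to $q$ consecutive runs of $V$ such that the inner $q-2$ runs equal those of $P$, and the two outer runs have the same symbols as those of $P$ and are at least as long.
Treating runs as letters, find all matches of the inner runs with the Knuth--Morris--Pratt algorithm~\cite{KMP77}, which takes linear time and only tests letters for equality.
(For $q=2$, every boundary between runs is a match.)
Check the two outer runs of each match in constant time.
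The occurrences found form a progression by Fact~\ref{fct:ap}.
\end{proof}

\section{Verifying the candidates}\label{sec:verify}
A progression of candidates is verified by comparing where its period breaks in the pattern and in the text.
This argument is standard~\cite{KRRW,DK25}; we treat the two directions independently.

\begin{lemma}\label{lem:verify}
Let $Q=T[z\dd z+g)$ be a non-empty fragment within $X$, and suppose that $T[p\dd p+tg)=Q^t$ for some $t\ge 1$.
Let $S=\{p-z+ig : i\in[0\dd t)\}$.
The shifts $s\in S$ for which $X$ occurs at position $x+s$ are consecutive terms of $S$, and they can be found in $\Oh(r)$ time.
\end{lemma}
\begin{proof}
The fragment $X$ occurs at $x+s$ if and only if $T[z\dd x')$ occurs at $z+s$ and $T[x\dd z+g)$ occurs at $x+s$.
We show that the first condition selects consecutive terms of $S$, computable with three LCE queries.
The second condition is its mirror image, so the lemma follows from Proposition~\ref{prp:lce} by intersecting the two ranges.

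Write $Q^\infty=QQ\cdots$, and compute
\[f=z+g+\LCE(z,z+g)\qquad\text{and}\qquad f'=p+g+\LCE(p,p+g).\]
The longest common prefix of $T[z\dd n)$ and $Q^\infty$ is $T[z\dd f)$.
For every $s\in S$, the fragment $T[p\dd z+s)$ consists of whole copies of $Q$, so the longest common prefix of $T[z+s\dd n)$ and $Q^\infty$ is $T[z+s\dd f')$.

If $f\ge x'$, then $T[z\dd x')$ is a prefix of $Q^\infty$, and it occurs at $z+s$ exactly when $x'+s\le f'$.
If $f<x'$, then $T[z\dd x')$ has a mismatch with $Q^\infty$, and the first mismatch has the same offset in each of its occurrences.
This forces $s=f'-f$.
If this shift belongs to $S$, we test it with one more LCE query.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\ell$, $\rle(P)$, $\rle(W)$, and $w$ using Lemmas~\ref{lem:level} and~\ref{lem:window}.
For each $c\in\{w-4\ell,w+4\ell\}$, apply Lemma~\ref{lem:rle} to $P$ and $V_c$, both of which have $\Oh(r)$ runs.
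Suppose that it finds $t\ge 1$ occurrences, at indices $a,a+\gamma,\ldots,a+(t-1)\gamma$ of $W$, where $1\le\gamma\le|P|$.
Then $W[a\dd a+t\gamma)=P[0\dd\gamma)^t$.
Let $Q$ be the fragment of $X$ covered by the first $\gamma$ phrases of $P$, and let $p$ be the position of $T$ at which the phrase $W[a]$ starts.
We have $T[p\dd p+t|Q|)=Q^t$, and the set $S$ of Lemma~\ref{lem:verify} consists of the shifts that map $P$ onto these $t$ occurrences.
Apply that lemma, and restrict the resulting progression of positions $x+s$ to $[y\dd y'-|X|]$.

This produces at most two progressions of occurrences of $X$ in $Y$.
By Lemma~\ref{lem:probe}, every occurrence of $X$ in $Y$ belongs to one of them.
By Fact~\ref{fct:ap}, their union is a single progression, which we read off in constant time from its two smallest elements and its largest element.
Each of the constantly many steps takes $\Oh(r)$ time.
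\end{proof}

\end{document}
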